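\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\EE}{\mathbb E}\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}\newcommand{\XX}{\mathbb X}\newcommand{\YY}{\mathbb Y}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}\newcommand{\D}{\partial}\newcommand{\ls}{\lesssim}
\newcommand{\ul}{\underline}\newcommand{\re}{\operatorname{Re}}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}\newcommand{\bb}{\mathbf b}
\newcommand{\jz}{\langle\zeta\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
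\newtheorem{asss}[theo]{Assumptions}
\theoremstyle{remark}\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Existence and stability of small-amplitude noncharacteristic
boundary layers by direct energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For symmetric--dissipative systems, a class containing the compressible
Navier--Stokes and viscous MHD equations, we give a direct proof of the
theorem of Gu\`es, M\'etivier, Williams and Zumbrun on multidimensional
noncharacteristic boundary layers of small amplitude. We obtain all of its
conclusions: the residual boundary condition, uniform Evans stability, exact
solutions converging to the inviscid one, and maximal linearized estimates.
The stability statements come from one weighted energy inequality, proved
directly for variable coefficients. Kreiss symmetrizers, paradifferential
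calculus and hypotheses on the multiplicity of characteristics are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the small viscosity limit for hyperbolic--parabolic
systems in a domain with noncharacteristic boundary. Gu\`es, M\'etivier,
Williams and Zumbrun \cite[Theorem 1.30]{GMWZ5} proved that small-amplitude
layers of symmetric--dissipative systems are uniformly Evans stable, and that
they give rise to exact, linearly stable boundary-layer solutions. We give a
simpler proof of that theorem.

The argument has four parts: (i) one application of the implicit function
theorem produces the layer profiles and the residual boundary condition;
(ii) an energy identity with a scalar weight controls a perturbation inside
the layer, together with the gradient of its parabolic part; (iii) every other
term of the maximal estimates is read off from the equation, and the Evans
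condition follows as a special case; and (iv) a Picard iteration in isotropic
Sobolev norms of the fast variables gives the exact solution.

\subsection{Equations and assumptions}

Let $\Omega\subset\RR^d$ be bounded and smooth, with inward normal $\nu$.
Near $\D\Omega$ write $x=x_0+z\nu(x_0)$ with $x_0\in\D\Omega$. We denote by
$y$ local coordinates on $\D\Omega$, and by $\chi(x)$ a cutoff supported in
this collar and equal to one near $\D\Omega$. Consider
\begin{equation}\label{sys}
\cL_\eps(u):=\tilde A_0(u)u_t+\sum_j\tilde A_j(u)\D_ju
-\eps\sum_{j,k}\D_j\big(\tilde B_{jk}(u)\D_ku\big)=0 ,
\end{equation}
where $u=(u^1,u^2)\in\RR^{N-N'}\times\RR^{N'}$ takes values in an open set
$\cU$. The coefficients are smooth, $\tilde A_0^{12}=0$, and only the
$22$-blocks of the $\tilde B_{jk}$ are nonzero. We are also given a smooth
family of states $p:[-T,T]\times\D\Omega\to\cU$.

\begin{asss}\label{ass}
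\textup{(A1)} There is a smooth matrix $S(u)$ such that the $A_j:=S\tilde A_j$
are symmetric, $A_0$ is positive definite and block diagonal, and
$B_{jk}:=S\tilde B_{jk}$ satisfies $\re B^{22}(\xi)>0$ for
$\xi\in\RR^d\setminus0$. Here $A(\xi)=\sum\xi_jA_j$ and
$B(\xi)=\sum\xi_j\xi_kB_{jk}$.

\textup{(A2)} For $\xi\neq0$ the eigenvalues of $A_0^{-1}(iA(\xi)+B(\xi))$
have positive real part.

\textup{(A3)} At $u=p(t,x_0)$ the matrix $A_\nu:=A(\nu(x_0))$ is invertible,
with $N_+$ positive eigenvalues. The block $A_\nu^{11}$ is positive definite
(inflow) or negative definite (outflow).
\end{asss}

The case $N=N'$ counts as outflow. Since $S=A_0\tilde A_0^{-1}$ is lower block
triangular, \eqref{sys} is equivalent to
\begin{equation}\label{sym}
\cE(u):=S\cL_\eps(u)=A_0u_t+\sum A_j\D_ju-\eps\sum B_{jk}\D_j\D_ku
-\eps Q(u)(\nabla u,\nabla u^2)=0 .
\end{equation}
Only the $22$-blocks of the $B_{jk}$ are nonzero, and $Q(u)$ is bilinear with
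vanishing first component. Put $B_\nu=B(\nu)$ and
\[
\hat A=A_\nu^{22}-A_\nu^{21}(A_\nu^{11})^{-1}A_\nu^{12},\qquad
G=(B^{22}_\nu)^{-1}\hat A .
\]
Let $N^2_-$ be the dimension of the stable subspace of $G$ at $p$. The boundary
conditions are one of the following.
\begin{itemize}
\item[(D)] $u^2=p^2$, together with $u^1=p^1$ in the inflow case.
\item[(N)] $\D_\nu u^2=0$, in the outflow case with $N^2_-=N'$.
\end{itemize}
We write them as $\Gamma(u-p)=0$, with $p$ independent of $z$. Their number
$N_b$ is $N$ for inflow and $N'$ for outflow.

\begin{rem}
1) Assumptions \ref{ass} follow from symmetric dissipativity and hypotheses
(H1), (H3), (H4$'$), (H5) of \cite{GMWZ5}. Conditions (D) and (N) are those of
Corollary 1.29(a),(b) there. Indeed, the maps $\Upsilon_1,\Upsilon_2$ of that
paper are in these cases absent or local diffeomorphisms, and $K_\nu$ is absent
or invertible.

2) As in \cite[\S4]{GMWZ5}, a Neumann condition contains no tangential
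derivatives. This reading is necessary. Take $d=N=2$,
$u_t+(u\cdot\nabla)u=\eps\Delta u$ and $p=-\nu$, and let $R$ be rotation by
$\pi/2$. The linearization $u_t-u_z=\Delta u$ with boundary condition
$u_z+2Ru_y=0$ has the growing mode $e^{t+iy-2z}r$, where $iRr=r$.
\end{rem}

\subsection{Layer profiles and the residual problem}

A \emph{layer profile} at $(t,x_0)$ with endstate $q$ is a solution of
\begin{equation}\label{prof}
\tilde A_\nu(W)W'-(\tilde B_\nu(W)W')'=0\ \text{ on }Z\ge0,\qquad
\Gamma(W-p)(0)=0,\qquad W(\infty)=q .
\end{equation}
Let $\LL$ be $S(W)$ times the linearization of this equation. The profile is
\emph{transversal} if $\Gamma$ is surjective on the solutions of $\LL\dot W=0$
that converge at infinity, and injective on those that tend to zero. Manifolds
$\cC(t,x_0)$ of endstates define the \emph{residual problem}
\begin{equation}\label{res}
\cL_0(u_0)=0\ \text{ in }\Omega,\qquad u_0(t,x_0)\in\cC(t,x_0)\ \text{ on }\D\Omega .
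\end{equation}

At a boundary point take orthonormal coordinates $(y,z)$ with $\D_d=\D_z$.
Replace $(\D_t,\D_y)$ by $(\lambda,i\eta)$, where $\lambda=\gamma+i\tau$, and
set $\zeta=(\tau,\gamma,\eta)$. Two families of subspaces of complementary
dimensions are \emph{uniformly transversal} if the determinant formed from
orthonormal bases is bounded away from zero. The \emph{uniform Lopatinski
condition} requires this, for $\gamma>0$, of $T_q\cC(t,x_0)$ and the stable
subspace of $-A_d^{-1}(\lambda A_0+iA(\eta,0))$, evaluated at $q$.

\subsection{The Evans condition and maximal estimates}

Set
\[
\Lambda=(1+\tau^2+\gamma^2+|\eta|^4)^{1/4},\qquad
\sigma=\min\{1,(\gamma+|\zeta|^2)^{1/2}\},\qquad \gamma_1=\min\{1,\gamma\}.
\]
Linearizing $\cL_1$ about a profile gives an ordinary differential operator
$L(\zeta)$ on $z\ge0$. Let $\EE^-(\zeta)$ be the space of data
$(u^1,u^2,\D_zu^2)(0)$ of its decaying null solutions, and let
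$J_\zeta=\operatorname{diag}((1+\gamma)^{1/2},\Lambda^{1/2},\Lambda^{-1/2})$.
The \emph{uniform Evans condition} says that $J_\zeta\EE^-(\zeta)$ and
$\ker\Gamma$ are uniformly transversal for $\gamma\ge0$, $\zeta\ne0$. This
combines the bounded-frequency and the rescaled high-frequency conditions of
\cite{GMWZ5}.

Write $\|\cdot\|$ and $|\cdot|_\D$ for the $L^2$ norms on $z>0$ and $z=0$, and put
\begin{align*}
\cN&=(1+\gamma)\|\sigma u^1\|+\|\sigma\Lambda u^2\|+\|\D_zu^2\|
     +|J_\zeta(u^1,u^2,\D_zu^2)|_\D ,\\
\cR&=\|\sigma^{-1}f^1\|+\|(\sigma\Lambda)^{-1}f^2\|+|J_\zeta\Gamma u|_\D,
\qquad f=Lu .
\end{align*}
In $J_\zeta\Gamma u$ each prescribed trace carries the weight it has in $\cN$.
The \emph{maximal estimate} is
\begin{equation}\label{max}
\cN\le C\,\cR .
\end{equation}
For fixed $\zeta$ it is equivalent to the two estimates of
\cite[\S3.1]{GMWZ5}. When the coefficients depend on $(t,y)$, we replace $\D_t$
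by $\D_t+\gamma$, integrate also in $(t,y)$, and read the same weights as
Fourier multipliers.

\subsection{The small viscosity limit}

\begin{theo}\label{main}
Assume \textup{(A1)--(A3)}, with boundary conditions \textup{(D)} or
\textup{(N)}. Let $n=\frac{d+1}2$, and let $k$ and the integers $M,s_0$ satisfy
\[
k>\tfrac d2+4,\qquad M>k+2,\qquad s_0>k+\tfrac72+2M+n .
\]

\textup{(i)} There is a smooth family of manifolds $\cC(t,x_0)\ni p(t,x_0)$ of
dimension $N-N_+$, and a smooth family of small-amplitude transversal profiles
$W(Z,t,x_0,q)$ converging to $q\in\cC(t,x_0)$ at a uniform exponential rate.
The Evans and Lopatinski conditions and the estimate \eqref{max} hold uniformly
on this family.

\textup{(ii)} Let initial data in $H^{s_0+1}(\Omega)$ map $\overline\Omega$
into $\cU$ and be compatible with \eqref{res} to order $s_0-1$. Then for some
$T_0\in(0,T)$ the problem \eqref{res} has a solution
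$u_0\in H^{s_0}([0,T_0]\times\Omega)$ with these data and with trace in $H^{s_0}$.

\textup{(iii)} There is an approximate solution
\begin{equation}\label{ua}
u_a=\sum_{j=0}^M\eps^ju_j(t,x)+\chi(x)\sum_{j=0}^{M+1}\eps^jV_j(t,x_0,z/\eps)
\end{equation}
that satisfies the boundary conditions exactly. The $V_j$ decay exponentially,
and $V_0=W(\cdot,t,x_0,u_0(t,x_0))-u_0(t,x_0)$. On $[0,T_0]\times\Omega$,
\begin{equation}\label{resid}
(\D_t,\D_y,\eps\D_z)^\alpha\cL_\eps(u_a)=O(\eps^M)\quad
\text{in $L^2$ for $|\alpha|\le k+n$, in $L^\infty$ for $|\alpha|\le k$},
\end{equation}
with arbitrary derivatives allowed away from $\D\Omega$.

\textup{(iv)} For small $\eps$ there is a classical solution $u^\eps$ of
\eqref{sys} and the boundary conditions on $[0,T_0]\times\Omega$, with
\[
\|u^\eps-u_a\|_{W^{1,\infty}}\le C\eps^{M-n-1}\le C\eps^{M-k},\qquad
\|u^\eps-u_0\|_{L^2}\le C\eps^{1/2},
\]
and $u^\eps-u_0=O(\eps)$ uniformly on compact subsets of $[0,T_0]\times\Omega$.

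\textup{(v)} There are $\mu_0$, $C$ and a finite atlas of
$[0,T_0]\times\overline\Omega$, independent of $\eps$, with the following
property. Written in the fast variables $(t,y,z)/\eps$ of a chart, the
linearizations of $\eps\cL_\eps$ about $u_a$ and about $u^\eps$ satisfy
\eqref{max} for $\gamma\ge\eps\mu_0$ and all test functions supported in the
chart. In interior charts the boundary terms are absent.
\end{theo}

The bound \eqref{resid} is the precise form of the residual estimate given in
\cite[Proposition A.2]{GMWZ5}.

We use two classical existence theorems. Neither involves a small parameter or
a coupling between hyperbolic and parabolic equations. A function
\emph{vanishes in the past} if it is zero on an initial part of its time interval.

\begin{theo}[\cite{RM,Sch,BS}]\label{hyp}
Let $s>n+1$ be an integer. Consider a symmetric hyperbolic system on a bounded
time interval, and a smooth bundle $\TT$ of subspaces over the boundary.
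Suppose that the inward normal matrix is invertible and that $\TT$ is a maximal
subspace on which it is negative definite.

\textup{(a)} Let the system be linear with $H^s$ coefficients, and let the
source and the boundary datum $g$ be in $H^s$ and vanish in the past. Then there
is a unique solution vanishing in the past with $u-g\in\TT$ on the boundary.

\textup{(b)} Let the system be quasilinear, with coefficients and source smooth
in $(t,x,u)$, and let the hypothesis hold near the initial boundary values. Then
$H^{s+1}$ data that are compatible to order $s-1$ with the condition $u\in\TT$
have a solution for a short time.

In both cases $u$ and its trace belong to $H^s$.
\end{theo}

\begin{theo}[\cite{AV,So}]\label{par}
Consider a linear second-order parabolic system on $\RR\times\Omega$, with
smooth coefficients independent of $t$ near $\pm\infty$, and homogeneous
Dirichlet or Neumann conditions. Suppose that the frozen principal half-line
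problems have no nonzero decaying solution for $\gamma\ge0$, $\zeta\neq0$. Then
each smooth source $F$ vanishing in the past has a unique smooth solution $v$
vanishing in the past. For all large $\mu$, with $C$ independent of $\mu$,
$\|e^{-\mu t}v\|_{L^2(\RR;H^2(\Omega))}\le C\|e^{-\mu t}F\|_{L^2}$.
\end{theo}

\subsection{Discussion and open problems}

The proof in \cite{GMWZ5} first reduces the Evans condition to the constant
layer. That reduction uses the conjugation lemma of \cite{MZ1}, continuity of
decaying subspaces at zero frequency \cite{MZ3}, and a tracking argument at high
frequency. It then returns from the Evans condition to estimates through the
Kreiss symmetrizers of \cite{GMWZ6}, their paradifferential quantization, and
the iteration scheme of \cite{GMWZ4}. Sections \ref{estsec} and \ref{exsec}
replace all of these steps. We know of no other proof of the theorem; the
long-time stability theory of \cite{NZ}, for example, takes its small-amplitude
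input from \cite{GMWZ5}.

A direct energy method was suggested in \cite[\S1.8]{GMWZ5}, where it was
expected to be complicated in several dimensions. Its closest precedents are
Grenier and Gu\`es \cite{GG}, for strictly parabolic viscosity, and Rousset
\cite{R3}, for partial viscosity in one dimension. We take from them the use of
a weighted Poincar\'e inequality. See also \cite{KK,NN} for energy proofs of the
long-time stability of planar layers.

Several other ingredients are borrowed. Monotone weights for transport modes go
back to Goodman \cite{Go}, and are applied to the hyperbolic block in
\cite{Z3,GMWZ6}. Inequality \eqref{ell} restates the genuine coupling condition
of \cite{SK}; we use it as one estimates the pressure in the Stokes system.
Differentiating in $z$ to turn a Neumann condition into a Dirichlet condition
appears in \cite{GMWZ5,GMWZ8}. Lemma \ref{alg} is a known argument
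\cite{BRa,Met4,GMWZ5}. The expansion in Appendix \ref{app} is the usual one
\cite{GG,Met4,GMWZ5}, and is included for completeness.

The simplification comes from applying the weight at the $L^2$ level. There it
absorbs the singular zero-order terms without any estimate for $\nabla u^1$, and
the resulting bound is already strong enough to imply the maximal one.

Symmetry and small amplitude are essential to this argument. It does not give
the conditional result of \cite{GMWZ5} for large layers, nor the reduction to
constant layers for nonsymmetric systems. It would be interesting to treat an
indefinite block $A^{11}_\nu$, for which a scalar weight no longer suffices.

\medskip
{\bf Plan of the paper.} Section \ref{profsec} constructs the profiles. Section
\ref{estsec} proves the maximal estimate and the Evans condition, and Section
\ref{exsec} constructs the exact solutions. Parts (ii) and (iii) of Theorem
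\ref{main}, which depend only on Section \ref{profsec}, are proved in Appendix
\ref{app}.

\section{Construction of the $\cC$-manifold and layer profiles}\label{profsec}

Evaluate all matrices at $p(t,x_0)$. Let $\EE_\pm$ be the unstable and stable
subspaces of $G$, and set $\iota r=(-(A_\nu^{11})^{-1}A_\nu^{12}r,r)$. Define
\[
\TT=\iota\EE_-\ \text{ (inflow)},\qquad
\TT=(\RR^{N-N'}\times0)\oplus\iota\EE_-\ \text{ (outflow)}.
\]

\begin{lem}\label{alg}
$G$ has no imaginary eigenvalue. The spaces $\TT$ form a smooth bundle on which
$A_\nu<0$, and $\dim\TT=N-N_+=N+N_-^2-N_b$. In case \textup{(N)}, $\TT=\RR^N$.
\end{lem}

\begin{proof}
The matrix $\hat A$ is symmetric and invertible. If $\hat Ar=isB^{22}_\nu r$
with $s$ real and $r\ne0$, the imaginary part of the product with $\bar r$ gives
$s=0$, which is impossible. Along a nonzero solution of $r'=Gr$ we have
$(\hat Ar\cdot r)'=2B_\nu^{22}r'\cdot r'>0$. Hence $\pm\hat A>0$ on $\EE_\pm$.
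For $v=(e,0)+\iota r$ we have
$A_\nu v\cdot v=A_\nu^{11}e\cdot e+\hat Ar\cdot r$. So $A_\nu$ is negative on
$\TT$ and positive on a complement, and the lemma follows.
\end{proof}

Fix $\theta>0$ such that the eigenvalues of $G$ stay at distance more than
$3\theta$ from the imaginary axis. Let $\Pi$ be the orthogonal projection on
$\TT$. On $Z\ge0$ put
\[
\XX_\beta=e^{-\beta Z}(C^1_b\times C_b^2),\qquad \YY_\beta=e^{-\beta Z}C^0_b,
\qquad\theta\le\beta\le2\theta,
\]
where the two factors correspond to $(V^1,V^2)$.

\begin{prop}\label{profiles}
For small $\delta_1$ there is a smooth map
$(t,x_0,a)\mapsto(q,V)\in\RR^N\times\XX_{2\theta}$, defined for $a\in\TT$ with
$|a|<\delta_1$, such that $W=q+V$ is a transversal profile, $\Pi(q-p)=a$, and
$(q-p,V)=O(|a|)$. Let $\cC(t,x_0)$ be the set of these $q$. Then:

\textup{(a)} The map $\cI(\dot q,\dot V)=
\big(\LL(\dot q+\dot V),\,\Gamma(\dot q+\dot V)(0),\,\Pi\dot q\big)$ is an
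isomorphism from $\RR^N\times\XX_\beta$ to $\YY_\beta\times\RR^{N_b}\times\TT$.

\textup{(b)} $T_q\cC$ consists of the first components of $\cI^{-1}(0,0,\TT)$.
The matrix $A_\nu(q)$ is uniformly negative on it, and the uniform Lopatinski
condition holds.
\end{prop}

\begin{proof}
\textbf{1. The constant layer.} For $W\equiv p$ we have
$\LL V=A_\nu V'-B_\nu V''$. Eliminating $\D_ZV^1$ reduces $\LL V=F$ to
$r'=Gr+\tilde F$ for $r=\D_ZV^2$. By variation of constants,
$\LL:\XX_\beta\to\YY_\beta$ has a right inverse bounded uniformly in $\beta$.
Its kernel is $\{\iota e^{ZG}r:r\in\EE_-\}$. So (a) reduces to the invertibility of
\[
\RR^N\times\EE_-\ni(\dot q,r)\mapsto
\big(\Gamma(\dot q+\iota e^{ZG}r)(0),\Pi\dot q\big)\in\RR^{N_b}\times\TT .
\]
The dimensions agree by Lemma \ref{alg}. Suppose that the first entry vanishes.
In case (D) we get $\dot q^2=-r$, and $\dot q=-\iota r$ for inflow. In case (N)
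we get $r=0$. In both cases $\dot q\in\TT$, so $\Pi\dot q=0$ forces
$(\dot q,r)=0$.

\textbf{2. Small layers.} Multiply the differential equation in \eqref{prof} by
$S(W)$ and append the equation $\Pi(q-p)=a$. At $(q,V)=(p,0)$ the derivative of
this system is the isomorphism of Step 1. The implicit function theorem gives
$(q,V)$ locally. By local uniqueness and compactness it is defined for all
$(t,x_0)$ and $|a|<\delta_1$. Statement (a) persists, because $\cI$ changes by
$O(\delta_1)$. The profile equation gives
\begin{equation}\label{decay}
|\D_Z^jV|\le C_j\delta_1e^{-2\theta Z},\qquad j\ge0 .
\end{equation}

\textbf{3. Transversality.} Surjectivity is contained in (a). Let a null solution
$\dot W$ tend to zero together with $r=\D_Z\dot W^2$. Then
$r'=G(q)r+O(e^{-2\theta Z})$, so $\dot W\in\XX_{2\theta}$. Injectivity now
follows from (a).

\textbf{4. The residual condition.} Differentiating in $a$ identifies $T_q\cC$.
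By Step 1 it equals $\TT$ at $q=p$, so $A_\nu(q)$ is uniformly negative on it
for small $\delta_1$. For $\gamma>0$, solutions of
$A_du'+(\lambda A_0+iA(\eta,0))u=0$ satisfy
$(A_du\cdot\bar u)'=-2\gamma A_0u\cdot\bar u$. Hence there are no imaginary
exponents, and the stable subspace has the dimension $N_+$ that it has at
$\tau=\eta=0$. The same identity shows that $A_d\ge0$ on it. It is therefore
uniformly transversal to $T_q\cC$.
\end{proof}

\section{Maximal estimates and uniform Evans stability}\label{estsec}

\subsection{The basic estimate}

We work in fast variables on the half-space $z=x_d>0$, with $t\in\RR$ and
$\gamma>0$. Consider
\begin{equation}\label{L}
Lu=Hu-\sum B_{jk}\D_j\D_ku+\sum E_j\D_ju+E_0u,\qquad
H=A_0(\D_t+\gamma)+\sum A_j\D_j ,
\end{equation}
where sums run from $1$ to $d$. The $A_j$ are symmetric and $A_0$ is block
diagonal. Only the $22$-blocks of the $B_{jk}$ are nonzero, and the first block
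row of $E_j$ vanishes for $j\ge1$. Every linearization of $\eps\cE$ has this form.

Let $c=(A_j,B_{jk},E_j)$ be the list of all coefficients. Let $\ul c$ be the list
for the linearization about a constant state $p(t_0,x_0)$, in an orthonormal frame
whose last vector is $\nu(x_0)$. Thus $\ul E_j=0$, and $\ul c$ ranges over a
compact set. We assume
\begin{equation}\label{small}
|c-\ul c|\le\delta,\qquad |\D_{t,y}c|\le\delta\gamma_1,\qquad
|E_j|+|\D_zc|\le\delta\rho,\qquad\text{where }\rho=e^{-\theta z}+\gamma_1 .
\end{equation}

\begin{prop}\label{basic}
There are $\delta$ and $C$, depending only on $\theta$ and on the compact set of
the $\ul c$, such that \eqref{small} implies \eqref{max} for all
$u\in C_c^\infty(\{z\ge0\})$.
\end{prop}

Implicit constants in this section have the same dependence. We first record
that coefficients can be moved past the weights.

\begin{lem}\label{mult}
Let $w$ be one of $\sigma,\sigma\Lambda,\Lambda,\jz$, and let $|s|\le1$.
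Multiplication by $a(t,y)$ is bounded for the norm $\|w^s\cdot\|_{L^2}$, with
bound $\ls\|a\|_\infty+\gamma_1^{-1}\|\D_{t,y}a\|_\infty$.
\end{lem}

\begin{proof}
Uniformly in $\gamma$ we have
\[
\sigma^2\approx\gamma_1+\int_{|h|\le1}|e^{ih\cdot(\tau,\eta)}-1|^2dh,\qquad
(\sigma\Lambda)^2\approx\gamma+|\eta|^2+\int_0^1|e^{ih\tau}-1|^2\frac{dh}{h^2},
\]
and $\Lambda^2\approx1+(\sigma\Lambda)^2$. So $\|wu\|^2$ is equivalent to a
multiple of $\|u\|^2$, at least $\gamma_1\|u\|^2$, plus squared norms of first
derivatives and first differences of $u$. Leibniz' rule gives the case $s=1$.
Duality and interpolation give the others.
\end{proof}

Introduce
\[
\cD^2=\gamma\|u\|^2+\|\nabla u^2\|^2+\|e^{-\theta z/2}u\|^2+|u|_\D^2,\qquad
\cT=\big||\eta|^{1/2}u^2\big|_\D,\qquad \cM=\cD+\cR .
\]
Note that $\int\rho|u|^2\le\cD^2$. In divergence form the equation $Lu=f$ reads
\begin{equation}\label{div}
Hu-\Big(0,\sum\D_jF_j\Big)+K=f,\qquad F_j=\sum_kB^{22}_{jk}\D_ku^2-(E_ju)^2,
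\end{equation}
with $|K|\ls\delta\rho(|u|+|\nabla u^2|)$. In particular $\|F\|+\|K\|\ls\cD$.

\subsection{The weighted energy inequality}

\begin{lem}\label{energy}
For small $\delta$, $\ \cD^2\ls\cN\cR+\cT^2+\delta\cN^2$.
\end{lem}

\begin{proof}
We use the Poincar\'e and G{\aa}rding inequalities
\begin{gather}
\|e^{-\theta z/2}u^2\|^2\ls|u^2|_\D^2+\|\D_zu^2\|^2,\label{poin}\\
\re\sum(\ul B^{22}_{jk}\D_ku^2,\D_ju^2)\ge c_0\|\nabla u^2\|^2-C\cT^2.\label{gar}
\end{gather}
Here and below $c_0>0$ is a small constant. The first inequality follows from
$|u^2(z)|\le|u^2(0)|+z^{1/2}\|\D_zu^2\|_{L^2_z}$. For the second, subtract the
harmonic extension $e^{-z|\eta|}u^2(0)$, whose gradient has norm $\cT$. Extend
the difference by zero and apply Plancherel's theorem.

Take the real part of the product of \eqref{div} with $\phi u$, where
\[
\phi=1\pm\kappa e^{-\theta z},\qquad\pm\ul A_d^{11}>0,\qquad \delta\le\kappa\le\tfrac12 .
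\]
By symmetry, the first-order terms give
\[
\gamma(\phi A_0u,u)-\tfrac12\phi(0)(A_du,u)_\D
\pm\tfrac12\kappa\theta\,(e^{-\theta z}A_du,u)+O(\delta\cD^2).
\]
In the third term, $\pm A_du\cdot\bar u\ge c_0|u|^2-C|u^2|^2$. In the second,
\[
-(A_du,u)_\D\ge c_0|u|_\D^2-C|J_\zeta\Gamma u|_\D^2\ge c_0|u|^2_\D-C\cN\cR .
\]
Indeed, for inflow all of $u$ is prescribed. For outflow with (D), $u^2$ is
prescribed and $A_d^{11}<0$. For (N), $A_d<0$ by Lemma \ref{alg}.

The viscous terms give
$\re\sum(F_j,\D_j(\phi u^2))+\phi(0)\re(F_d,u^2)_\D$. By \eqref{gar} the sum is
at least
\[
c_0\|\nabla u^2\|^2-C\cT^2
-C\kappa\big(\|\nabla u^2\|^2+\|e^{-\theta z/2}u^2\|^2\big)-C\delta\cD^2 .
\]
By Lemma \ref{mult},
\[
|(F_d,u^2)_\D|\ls|\Lambda^{-1/2}\D_zu^2|_\D\,|\Lambda^{1/2}u^2|_\D+\cT^2+\delta\cN^2 .
\]
One factor in this product is prescribed, so the product is at most $\cN\cR$.
Finally $|(f,\phi u)|\ls\cN\cR$ and $|(K,\phi u)|\ls\delta\cD^2$. Using
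\eqref{poin}, we obtain
\begin{multline*}
\gamma\|u\|^2+\|\nabla u^2\|^2+|u|_\D^2+\kappa\|e^{-\theta z/2}u\|^2\\
\ls\kappa\big(\|\nabla u^2\|^2+|u|_\D^2\big)+\delta\cD^2+\cN\cR+\cT^2+\delta\cN^2 .
\end{multline*}
Fix $\kappa$ small, and then take $\delta\ll\kappa$.
\end{proof}

\subsection{Recovery of the maximal norm}

\begin{lem}\label{recover}
For small $\delta$, $\ \cN+\sup_{z\le1}\|u(\cdot,z)\|_{L^2}\ls\cM$.
\end{lem}

\begin{proof}
\textbf{1. Genuine coupling as ellipticity.} For $\re\lambda\ge0$ and $\xi\in\RR^d$,
\begin{equation}\label{ell}
(|\lambda|+|\xi|)|v|\ls|(\lambda\ul A_0+i\ul A(\xi))v|+|\xi||v^2| .
\end{equation}
By homogeneity and compactness it suffices to see that the right side is
positive when $(\lambda,\xi)\ne0$ and $v\ne0$. This is clear if $\xi=0$. If it
vanished with $\xi\neq0$, then $\ul B(\xi)v=0$, and $-\lambda$ would be an
eigenvalue forbidden by (A2).

Let $w=\vartheta(z)u$, where $\vartheta=0$ near $z=0$ and $\vartheta=1$ for
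$z\ge1$. Let $\|\cdot\|_{-1}$ be the norm on $\RR^{1+d}$ with Fourier weight
$(1+|\lambda|^2+|\xi|^2)^{-1/2}$. By \eqref{ell},
\[
\|((\D_t+\gamma)w,\nabla w)\|_{-1}\ls\|\ul Hw\|_{-1}+\|\nabla w^2\| .
\]
The coefficients of $H-\ul H$ are $O(\delta)$ in $W^{1,\infty}$, hence as
multipliers for $\|\cdot\|_{-1}$. So we may replace $\ul H$ by $H$. By
\eqref{div} the right side is then $\ls\cM$. The left side dominates
$\||\zeta|\jz^{-1}w\|$. Since $\|u-w\|\ls\cD$ and
$\sigma\ls\gamma^{1/2}+|\zeta|\jz^{-1}$, we get
\begin{equation}\label{sig}
\|\sigma u\|\ls\cM .
\end{equation}

\textbf{2. The parabolic row.} Multiplying the second row of \eqref{div} by
$(A_0^{22})^{-1}$ gives
\begin{equation}\label{row2}
(\D_t+\gamma)u^2=\sum\D_j\Phi_j+\Psi,\qquad
\Phi_j=(A_0^{22})^{-1}\big(F_j-(A_ju)^2\big),
\end{equation}
where $\Psi=(A_0^{22})^{-1}f^2+O(\delta\rho(|u|+|\nabla u^2|))$. By Lemma
\ref{mult} and \eqref{sig},
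\begin{equation}\label{PhiPsi}
\|\sigma\Phi\|\ls\cM,\qquad\|\Lambda^{-1}\Psi\|\ls\cR+\delta\cM .
\end{equation}
Take the Fourier transform in $(t,y)$. For fixed $\zeta$, with norms in
$L^2(\RR_+)$, put
\[
\mathsf a=\Lambda\|\hat u^2\|,\qquad
\mathsf b=\|\hat u^2\|+\|\widehat{\nabla u^2}\|+\|\hat\Phi\|+\Lambda^{-1}\|\hat\Psi\| .
\]
Equation \eqref{row2} gives $\|\D_z\hat\Phi_d\|\ls\Lambda(\mathsf a+\mathsf b)$.
The inequality $|g(0)|^2\le2\|g\|\|g'\|$ then yields
\[
\Lambda|\hat u^2(0)|^2+\Lambda^{-1}|\hat\Phi_d(0)|^2\ls\mathsf b(\mathsf a+\mathsf b).
\]
Pairing \eqref{row2} with $\hat u^2$ and integrating by parts, we find
$|\lambda|\|\hat u^2\|^2\ls\mathsf b(\mathsf a+\mathsf b)$. Hence
$\mathsf a^2\ls\mathsf b(\mathsf a+\mathsf b)$, that is, $\mathsf a\ls\mathsf b$.

On $|\zeta|\ge1$ we have $\sigma=1$, so the integral of $\mathsf b^2$ over this
set is $\ls\cM^2$. On $|\zeta|\le1$ we use instead \eqref{sig}, the bound
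$|u|_\D\le\cD$, and
$|\hat\Phi_d(0)|\ls\|(\hat u^2,\hat\Phi,\hat\Psi)\|_{L^2(0,1)}$. Altogether
\[
\|\sigma\Lambda u^2\|+|\Lambda^{1/2}u^2|_\D+|\Lambda^{-1/2}\Phi_d|_\D\ls\cM .
\]
Solving the definition of $\Phi_d$ for $\D_zu^2$ and using Lemma \ref{mult}
gives $|\Lambda^{-1/2}\D_zu^2|_\D\ls\cM$.

\textbf{3. The hyperbolic row.} Pair the first row with $u^1$ on a strip
$\Sigma=\{0<z<z_0\}$:
\[
\gamma(A_0^{11}u^1,u^1)_\Sigma+\tfrac12\big[(A_d^{11}u^1,u^1)_{L^2(dt\,dy)}\big]_{z=0}^{z=z_0}
=O\big(\cM\|u^1\|_{L^2(\Sigma)}\big).
\]
Since $A_d^{11}$ is definite, this gives $\|u^1(\cdot,z_0)\|_{L^2}\ls\cM$ for
$z_0\le1$. The same bound for $u^2$ is immediate. For $z_0=\infty$ and
$\gamma\ge1$, multiplication by $\gamma$ gives
$\gamma\|u^1\|+\gamma^{1/2}|u^1|_\D\ls\cM$, because the boundary term is either
prescribed or has the good sign. For $\gamma\le1$ the terms of $\cN$ in $u^1$ are
bounded by \eqref{sig} and $\cD$.
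\end{proof}

Lemmas \ref{energy} and \ref{recover} give
$\cM^2\ls\cM\cR+\cT^2+\delta\cM^2$. Therefore
\begin{equation}\label{almost}
\cN\ls\cM\ls\cR+\cT .
\end{equation}
In case (D) we have $\cT\le\cR$, and Proposition \ref{basic} is proved.

\begin{rem}\label{interior}
On the whole space, delete the boundary terms and the terms containing
$e^{-\theta z}$, and take $\phi=\vartheta=1$. The same proof then gives
\eqref{max} and $\cD\ls\cR$ near any constant state of $\cU$. It uses only (A1)
and (A2).
\end{rem}

\subsection{Neumann conditions}

In case (N) it remains to estimate $\cT$. For $\gamma\ge0$ and $\zeta\ne0$,
consider the constant-coefficient equations
\begin{equation}\label{odes}
\text{(a)}\ \ \ul L(\zeta)u=0,\qquad
\text{(b)}\ \ \lambda\ul A_0^{22}u^2-\ul B^{22}(i\eta,\D_z)u^2=0 .
\end{equation}

\begin{lem}\label{frozen}
Neither equation has a nonzero solution $e^{i\xi_dz}v$ with $\xi_d$ real.
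Equation \textup{(b)}, and equation \textup{(a)} in the outflow case, have no
nonzero decaying solution with $u^2(0)=0$ or with $\D_zu^2(0)=0$.
\end{lem}

\begin{proof}
The first claim follows from (A2) and (A1). If $u$ decays and $u^2(0)=0$, pairing
(a) with $u$ gives $|u^1(0)|^2+\|\D_zu^2\|^2\le0$. So the Cauchy data vanish,
and $u=0$. If instead $\D_zu^2(0)=0$, apply this to the decaying solution
$\D_zu$. The argument for (b) is the same.
\end{proof}

Let $(\cP,\Gamma_0)$ range over a compact set of pairs of matrices. Suppose that
$\cP$ has no imaginary eigenvalue and that $\Gamma_0$ is injective on its stable
subspace. Then for $U\in H^1(\RR_+)$ and $\ell>0$,
\begin{equation}\label{ode}
U'=\ell(\cP U+F)\quad\Longrightarrow\quad
|U(0)|\le C|\Gamma_0U(0)|+C\ell^{1/2}\|e^{-c_0\ell z}F\| .
\end{equation}
Indeed, if $\Pi_+$ is the unstable projection, then
$\Pi_+U(0)=-\ell\int_0^\infty e^{-\ell z\cP}\Pi_+F\,dz$, and
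$|U(0)|\le C|\Gamma_0U(0)|+C|\Pi_+U(0)|$.

\begin{proof}[Proof of Proposition \ref{basic} in case \textup{(N)}]
Split $\cT\le\cT_1+\cT_2+\cT_3$ according as $|\zeta|\le r$,
$r\le|\zeta|\le R$, or $|\zeta|\ge R$. Clearly $\cT_1\le r^{1/2}\cM$.

\textbf{1. Medium frequencies.} We claim that
$\|\jz^{-1}((\D_t+\gamma)u,\nabla u,\nabla^2u^2)\|\ls\cM$. For all entries except
$\D_zu^1$ and $\D_z^2u^2$ this follows from \eqref{sig} and the definition of
$\cD$. Those two are expressed through the others by the two rows of $Lu=f$, and
Lemma \ref{mult} applies. The same lemma now gives
$\|\jz^{-1}\ul Lu\|\ls\cR+\delta\cM$. By Lemma \ref{frozen} we may apply
\eqref{ode} to \eqref{odes}(a), with $\ell=1$ and $U=(\hat u,\D_z\hat u^2)$. Thus
\[
\cT_2\le C_{r,R}(\cR+\delta\cM).
\]

\textbf{2. High frequencies.} In \eqref{row2} write
$\Phi_j=\sum_k(\ul A_0^{22})^{-1}\ul B_{jk}^{22}\D_ku^2+e_j$, where
$|e|\ls\delta|\nabla u^2|+|u|$. Then $U=(\Lambda\hat u^2,\hat\Phi_d)$ satisfies
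\[
U'=\Lambda\big(\cP U+O(|\hat e|+\Lambda^{-1}|\hat\Psi|)\big).
\]
Here $\cP$ is the first-order form of \eqref{odes}(b) at
$(\lambda/\Lambda^2,\eta/\Lambda)$, which for $|\zeta|\ge1$ stays in a compact
set of nonzero frequencies. The Neumann operator for $\cP$ gives
$\Gamma_0U=\D_z\hat u^2+O(|\hat e_d|)$. Since $\Lambda\gtrsim R^{1/2}$, Lemma
\ref{frozen}, \eqref{ode} and \eqref{PhiPsi} yield
\[
\cT_3\ls\cR+\delta\cM+|1_{|\zeta|\ge R}\Lambda^{-1/2}e_d|_\D+\|e^{-c_0\sqrt Rz}u\| .
\]
The third term is $\ls(\delta+R^{-1/4})\cM$ by Lemmas \ref{mult} and
\ref{recover}. For large $R$ the fourth is $\ls R^{-1/4}\cM$: use the supremum in
Lemma \ref{recover} for $z\le1$, and $\cD$ for $z\ge1$.

\textbf{3. Conclusion.} We have shown
$\cT\le C(r^{1/2}+R^{-1/4})\cM+C_{r,R}(\cR+\delta\cM)$. Choose $r$ small, $R$
large, and then $\delta$ small. The terms in $\cM$ are absorbed in \eqref{almost}.
\end{proof}

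\subsection{The Evans condition}

\begin{proof}[Proof of Theorem \ref{main}(i)]
In view of Proposition \ref{profiles}, only \eqref{max} and the Evans condition
remain.

\textbf{1.} For small $\delta_1$, \eqref{decay} shows that the symmetrized
linearization about any of our profiles satisfies \eqref{small} for every
$\gamma>0$. Apply Proposition \ref{basic} to
$\psi(st,sy)e^{i(\tau t+\eta\cdot y)}u(z)$ with $\psi,u\in C_c^\infty$, and let
$s\to0$. This gives \eqref{max} for each fixed $\zeta$. It extends by continuity
to $\gamma=0$, $\zeta\neq0$, and by density to $u\in H^1\times H^2$. The factor
$S$ is harmless, because it is lower block triangular. For decaying null
solutions we get $|J_\zeta U|\le C|J_\zeta\Gamma U|$ on $\EE^-(\zeta)$. So the
angle between $J_\zeta\EE^-(\zeta)$ and $\ker\Gamma$ is bounded below.

\textbf{2.} We check that $\dim\EE^-(\zeta)=N_b$. By (A2) the limiting system at
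$z=\infty$ has no imaginary exponent. The dimension is therefore the number of
its stable exponents, and is independent of $\zeta$. Take $\tau=\eta=0$ and
$\gamma\to\infty$. Then $N-N'$ exponents behave like $\gamma s$ with
$\det(A_0^{11}+sA_d^{11})=0$, and these are stable exactly for inflow. The other
$2N'$ behave like $\gamma^{1/2}s$ with $\det(A_0^{22}-s^2B_{dd}^{22})=0$, and
half of them are stable.
\end{proof}

\section{Existence and stability of exact solutions}\label{exsec}

\subsection{The error equation}

Let $m$ be the least integer greater than $n+2$, so that $m<k-\frac12$. In
Appendix \ref{app} the terms of $u_a$ are constructed on an interval $I$
containing $[0,T_0]$ in its interior. They are of class
$H^{s_0-2M-2}\subset C^{m+2}$.

For each $\eps$ choose $b\in C^\infty(I\times\overline\Omega)$ satisfying the
boundary conditions, with $\|b-u_a\|_{C^{m+2}}\le\eps^M$. Such a $b$ is obtained
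by smoothing $u_a$ in $H^{s_0-2M-2}$ and lifting the small error in the affine
boundary condition. By \eqref{sym},
\[
\cE(b+w)-\cE(b)=P[w]w ,
\]
where, with $A_j,B_{jk},Q$ evaluated at $b+w$,
\begin{multline*}
P[w]v=A_0v_t+\sum A_j\D_jv-\eps\sum B_{jk}\D_j\D_kv\\
-\eps Q(\nabla v,\nabla(b+w)^2)-\eps Q(\nabla b,\nabla v^2)+\eps^{-1}E_0v .
\end{multline*}
The matrix $E_0$ comes from Taylor's formula for the increments of
$A_j,B_{jk},Q$. It is a sum of smooth functions of $(b,w)$ multiplied by entries
of $\eps\D b$, $\eps^2\nabla^2b$ or $\eps\nabla b\otimes\eps\nabla b$. In fast
variables $\eps P[w]$ has the form \eqref{L} with $\gamma=0$. Its coefficients
$c[w]$ are smooth functions of
\[
\bb=(b,\eps\D b,\eps^2\nabla^2b)\quad\text{and}\quad\bw=(w,\eps\nabla w^2).
\]
We define $P[w]$ for all $t\in\RR$ by evaluating $\bb$ at time $\mathfrak t(t)$.
Here $\mathfrak t:\RR\to I$ is smooth, equals $t$ on $[0,T_0]$, and is constant
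near $\pm\infty$. Put
\[
\|v\|_{j,\mu}=\sum_{|\alpha|\le j}\|e^{-\mu t}(\eps\D_{t,x})^\alpha v\|_{L^2(\RR\times\Omega)},
\qquad\mu_\eps=\min\{\mu,\eps^{-1}\}.
\]
We consider $w$ supported in a fixed bounded time interval, with
\begin{equation}\label{ball}
\|\bw\|_{m,0}\le\eps^{n+1}.
\end{equation}
This says that $\bw$ has norm at most $\eps$ in $H^m$ of the fast variables. The
Sobolev and Moser inequalities hold uniformly on the dilated domains. Hence, in
fast variables,
\begin{equation}\label{pert}
c[w]-c[0]=O(\eps)\quad\text{in }H^m\subset W^{2,\infty}.
\end{equation}

\subsection{Linearized estimates}

\begin{lem}\label{L2}
Let $\delta_1$ be small, independently of $u_0$. For $w$ as in \eqref{ball},
large $\mu$ and small $\eps$, the operator $\eps P[w]$ satisfies \eqref{max} with
$\gamma=\eps\mu$ in each chart of a fixed finite atlas. Moreover,
\begin{equation}\label{glob}
\mu_\eps\|\bv\|_{0,\mu}\le C\|P[w]v\|_{0,\mu}\qquad
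\text{for }v\in C_c^\infty(\RR\times\overline\Omega)\text{ with }\Gamma v=0 .
\end{equation}
\end{lem}

\begin{proof}
Near a boundary point take coordinates $(y,z)$ that are orthonormal at that
point. In a small enough chart $b$ is within $O(\delta_1)$ of the value of $p$ at
the center. By \eqref{ua}, \eqref{decay} and \eqref{pert}, in fast variables,
\[
|c-\ul c|\le C_*\delta_1,\qquad|\D_{t,y}c|\le C\eps,\qquad
|E_j|+|\D_zc|\le C_*\delta_1e^{-\theta z}+C\eps .
\]
The constant $C_*$ depends only on the system, $\Omega$ and $p$. Only $C$ and the
size of the chart depend on $u_0$. These bounds persist if we extend $c$ to the
half-space as $\ul c+\psi(c-\ul c)$, with $\psi$ a cutoff in the slow variables.
Fix $\delta_1$ so that $C_*\delta_1\le\delta$. Then \eqref{small} holds as soon as
$\delta\mu_\eps\ge C$, and Proposition \ref{basic} applies. In small interior
charts Remark \ref{interior} applies. Finitely many charts suffice, since the
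coefficients do not depend on $t$ near $\pm\infty$.

In each chart we also proved $\cD\ls\cR$, and $\cR\ls\gamma_1^{-1/2}\|f\|$ when
$\Gamma v=0$. This is \eqref{glob} for $v$ supported in a chart. Now sum over a
partition of unity independent of $z$ near $\D\Omega$. The commutators are
$O(|\bv|)$, and are absorbed because $\mu_\eps$ is large.
\end{proof}

Fix a finite family of vector fields $Y$, consisting of $\D_t$ and spatial fields
that near $\D\Omega$ have the form $\sum a_j(y)\D_{y_j}$. Choose them to span the
tangential directions in a thin collar, and all directions outside a smaller
collar. They preserve the condition $\Gamma v=0$.

\begin{lem}\label{Hm}
For $w$ and $v$ as in Lemma \ref{L2}, $\mu\ge\mu_0$ and $\eps\le\eps_0$,
\begin{equation}\label{high}
\mu_\eps\|\bv\|_{m,\mu}\le C\|P[w]v\|_{m,\mu}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. Tangential derivatives.} By \eqref{ua}, $Y\bb$ is bounded together
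with $m-1$ fast derivatives. By \eqref{pert}, $Y(c[w]-c[0])$ is bounded in
$H^{m-1}$ of the fast variables, and $m-1>n$. So $Yc[w]$ is a bounded multiplier
for $\|\cdot\|_{j,\mu}$ when $j\le m-1$. The bound is uniform in $\mu$, because
$\|\D_t(e^{-\mu t}g)\|\le\|e^{-\mu t}\D_tg\|$.

The operator $\eps P[w]$ involves only $\bv$ and $\eps\D\bv$. Hence
$\|[\eps Y,P[w]]v\|_{j,\mu}\le C\|\bv\|_{j+1,\mu}$ for $j\le m-1$. Applying
\eqref{glob} to $(\eps Y)^\alpha v$, we get
\[
\mu_\eps\sum_{|\alpha|\le m}\|(\eps Y)^\alpha\bv\|_{0,\mu}
\le C\|P[w]v\|_{m,\mu}+C\|\bv\|_{m,\mu}.
\]

\textbf{2. Normal derivatives.} In the collar $A_\nu^{11}$ and $B_\nu^{22}$ are
invertible. So $\eps\D_z\bv$ is a linear combination of $\bv$, the $\eps Y\bv$ and
$\eps P[0]v$, with coefficients bounded together with $m-1$ fast derivatives.
Induction on the number of normal derivatives gives
\[
\|\bv\|_{m,\mu}\le C\sum_{|\alpha|\le m}\|(\eps Y)^\alpha\bv\|_{0,\mu}
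+C\eps\|P[0]v\|_{m-1,\mu}.
\]
By \eqref{pert}, $\|(P[w]-P[0])v\|_{m-1,\mu}\le C\|\bv\|_{m,\mu}$. Combine these
bounds, use $\eps\mu_\eps\le1$, and take $\mu_\eps$ large.
\end{proof}

\begin{lem}\label{solve}
Let $w$ be smooth and satisfy \eqref{ball}, and let
$f\in C_c^\infty(\RR\times\overline\Omega)$. Then the problem $P[w]v=f$,
$\Gamma v=0$ has a smooth solution vanishing in the past. After increasing
$\mu_0$ and decreasing $\eps_0$, it satisfies \eqref{glob} and \eqref{high}.
\end{lem}

\begin{proof}
In Steps 1--3, $\eps$, $w$ and an integer $l$ are fixed, and constants may depend
on them. Put
$[v]_j=\sum_{|\alpha|\le l}\|e^{-\mu t}\D_{t,x}^\alpha v\|_{L^2(\RR;H^j(\Omega))}$.
We first solve the two diagonal blocks with smooth sources $F^1,F^2$ vanishing in
the past.

\textbf{1. The hyperbolic block.} Theorem \ref{hyp}(a) gives a smooth solution
$v^1$. Apply $\D^\alpha$ and $\D^\alpha\nabla$ for $|\alpha|\le l$, and use the
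symmetric energy identity. For outflow the boundary terms have the good sign. For
inflow, $v^1=0$ on the noncharacteristic boundary. Its derivatives of order at
most $l+1$ there are thus linear combinations of derivatives of $F^1$ of order at
most $l$, whose traces are bounded by $C[F^1]_1$. In both cases
$[v^1]_1\le C\mu^{-1/2}[F^1]_1$ for large $\mu$.

\textbf{2. The parabolic block.} Theorem \ref{par} applies, by Lemma
\ref{frozen}. Commuting with the fields $Y$ bounds $e^{-\mu t}Y^\alpha v^2$ in
$L^2(\RR;H^2)$ for $|\alpha|\le l$, by induction on $|\alpha|$. Further normal
derivatives are obtained by solving the equation for $\D_z^2v^2$. Thus
$[v^2]_2\le C[F^2]_0$.

\textbf{3. Coupling.} Since $A_0$ is block diagonal, the off-diagonal terms are
first-order spatial operators. Solving the two rows alternately is therefore a
contraction for $[v^2]_2$ when $\mu$ is large. The iterates do not depend on $l$
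or $\mu$. So they converge to a smooth solution, and $\|\bv\|_{m,\mu}<\infty$ for
some $\mu$.

\textbf{4. Lowering $\mu$.} For a function $\omega(t)$ we have
$[P[w],\omega]=\omega'A_0$. By truncation in time, \eqref{glob} and \eqref{high}
therefore extend to smooth functions for which both sides are finite. Suppose
that $\mu\ge\mu_0$ and $\|\bv\|_{m,\mu+1}<\infty$. Apply \eqref{high} to
$\omega_iv$, where $\omega_i=(1+e^{t-i})^{-1}$. Since
$|\omega_i^{(j)}|\le C_j\omega_i$, the commutator is absorbed. Letting
$i\to\infty$ gives $\|\bv\|_{m,\mu}<\infty$. Finitely many such steps reach any
$\mu\ge\mu_0$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{main}(iv),(v)]
\textbf{1.} Fix $\mu=\mu_0$, and a cutoff $\psi\in C_c^\infty(\RR)$ equal to one
on $[0,T_0]$. By \eqref{resid} and Seeley's reflection in $t$, the restriction of
$-\cE(b)$ to $[0,T_0]$ has an extension $f\in C_c^\infty$ with
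$\|f\|_{m,\mu}\le C\eps^M$. Starting from $v_0=0$, solve
\[
P[\psi v_i]v_{i+1}=f,\qquad\Gamma v_{i+1}=0 .
\]
If $\psi v_i$ satisfies \eqref{ball}, Lemma \ref{solve} gives
$\|\bv_{i+1}\|_{m,\mu}\le C\eps^M$, with $C$ independent of $i$. Since $M>n+1$,
the function $\psi v_{i+1}$ again satisfies \eqref{ball} for small $\eps$. By
Sobolev's inequality, $|\bv_i|+|\eps\D\bv_i|\le C\eps^{M-n}$ on the support of
$\psi$. So \eqref{glob} gives
\[
\|\bv_{i+1}-\bv_i\|_{0,\mu}\le C\|(P[\psi v_i]-P[\psi v_{i-1}])v_i\|_{0,\mu}
\le C\eps^{M-n-1}\|\bv_i-\bv_{i-1}\|_{0,\mu}.
\]
For small $\eps$ the $\bv_i$ converge in this norm, and by interpolation locally
in $C^1$.

\textbf{2.} The limit gives a classical solution $u^\eps=b+v$ on $[0,T_0]$, with
$\|u^\eps-u_a\|_{W^{1,\infty}}\le C\eps^{M-n-1}$. Consequently
$|u^\eps-u_0|\le C\chi e^{-\theta z/\eps}+C\eps$, which implies the other two
bounds in (iv).

\textbf{3.} In fast variables $\bv=O(\eps)$ in $W^{2,\infty}$. For $u=u_a$ and
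$u=u^\eps$, the operator $\eps S(u)\cL_\eps'(u)$ therefore has the form
\eqref{L}, with coefficients within $O(\eps)$ of $c[0]$ in $W^{1,\infty}$.
Extend the difference beyond $[0,T_0]$ independently of $t$. This closeness is
all that the proof of Lemma \ref{L2} uses of \eqref{pert}. So \eqref{max} holds
in each chart. Lemma \ref{mult} removes the lower triangular factor $S$, which
proves (v).
\end{proof}

\appendix
\section{Construction of inviscid and approximate solutions}\label{app}

\subsection{The inviscid solution}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{profiles}, $\cC(t,x_0)$ is a graph $p+a+h(t,x_0,a)$ with
$a\in\TT$ and $h\in\TT^\perp$. Having decreased $\delta_1$ if necessary, extend
$h$ smoothly to all $a\in\TT$. The shear
\[
u=\tilde u+\chi(x)\,h\big(t,x_0,\Pi(\tilde u-p)\big)
\]
is a diffeomorphism of $\RR^N$ for each $(t,x)$. It turns the boundary condition
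into $\tilde u-p\in\TT$. After multiplication by the transposed Jacobian, the
system $S\cL_0(u)=0$ is symmetric hyperbolic in $\tilde u$. By Proposition
\ref{profiles}(b), Theorem \ref{hyp}(b) applies to $\tilde u-\chi p$. For a short
time $|a|$ stays below $\delta_1$.
\end{proof}

We extend $u_0$, as a function, to a slightly larger time interval. Write
$\tilde u=\chi(p+\Pi\xi)+u_*$, where $\xi=\tilde u-p$ and $u_*$ has zero trace.
Extend $\xi$ and $u_*$ by reflection in $t$. This preserves the regularity and,
for a short time, the conditions $u_0\in\cU$ and $u_0|_{\D\Omega}\in\cC$.

\subsection{Solution of the profile equations}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
\textbf{1. The equations.} Put $\bar u=\sum_{j\le M}\eps^ju_j$, and split
$\cE(u_a)$ into the slow part $\cE(\bar u)$ and the fast part
$\cE(u_a)-\cE(\bar u)$. In the fast part set $z=\eps Z$, and expand both parts in
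$\eps$. On $[0,T_0]$ the leading terms vanish, by \eqref{res} and \eqref{prof}.
For $1\le j\le M$ we require
\begin{gather}
(S\cL_0)'(u_0)u_j=P_j,\label{slow}\\
\LL(u_j|_{\D\Omega}+V_j)=Q_j,\qquad\Gamma(u_j|_{\D\Omega}+V_j)(0)=g_j .\label{fast}
\end{gather}
These cancel the slow term of order $\eps^j$ and the fast term of order
$\eps^{j-1}$. Here $g_j=0$ in case (D), and $g_j=-\D_\nu u_{j-1}^2$ in case (N).
The sources depend only on terms of index $i<j$. The function $P_j$ involves at
most two derivatives of the $u_i$. The function $Q_j$ involves at most $j-i$ slow
derivatives of $u_i$ and $V_i$, evaluated on the boundary. Each of its terms
contains some $V_i$, or a derivative of it, as a factor, and its other factors
grow at most polynomially in $Z$.

\textbf{2. Induction.} Fix $2\theta=\beta_0>\dots>\beta_M>\theta$. We construct
$u_j\in H^{s_0-2j}$ with trace in $H^{s_0-2j}$, and $V_j$ of class $H^{s_0-2j}$
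with values in $\XX_{\beta_j}$. Given the earlier terms, the trace and product
theorems show that $P_j$, $g_j$ and $Q_j$ are of class $H^{s_0-2j}$, the last
with values in $\YY_{\beta_j}$.

Let $q_j$ be the first component of $\cI^{-1}(Q_j,g_j,0)$. By Proposition
\ref{profiles}, \eqref{fast} is solvable exactly when
\begin{equation}\label{bcj}
u_j|_{\D\Omega}-q_j\in T_{u_0}\cC .
\end{equation}
Cut off $P_j$ and $q_j$ in the past, leaving them unchanged on a neighborhood $I$
of $[0,T_0]$. The Jacobian of the shear maps $\TT$ onto $T_{u_0}\cC$, so Theorem
\ref{hyp}(a) solves \eqref{slow}, \eqref{bcj}. Then let $V_j$ be the second
component of $\cI^{-1}(Q_j,g_j,\Pi u_j)$. Its higher $Z$-derivatives are
estimated from \eqref{fast}.

Finally, take $V_{M+1}=0$ in case (D), and
$V_{M+1}=e^{-Z}(0,\D_\nu u_M^2|_{\D\Omega})$ in case (N). The boundary conditions
then hold exactly.

\textbf{3. The remainder.} By Taylor's formula the slow part is $O(\eps^{M+1})$
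in $H^{s_0-2M-2}$. The fast part is exponentially small where $\chi\neq1$.
Elsewhere, Taylor's formula with integral remainder writes it as $\eps^M$ times
products containing an exponentially decaying factor. These products involve at
most two slow derivatives of the $V_i$, and at most $\max\{2,M+1-i\}$ derivatives
of $u_i$.

On each slice $z=\text{const}$, all of these are bounded in $H^s$ with
$s=s_0-2M-\frac72$; the worst term is the second derivative of $V_{M+1}$. Each
application of $\eps\D_z$ costs at most one derivative. Since $s>k+n$ and the
slices have dimension $d$, the product and embedding theorems give \eqref{resid}.
\end{proof}

\end{document}
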